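\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}

\title{A Spectral Epidemic Threshold for Infections with\\ Mutually Exclusive Immunity on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the IRIR process of Klodt and Krejca, two infections with infection rates $\lambda_1,\lambda_2$ and recovery rates $\varrho_1,\varrho_2$ spread on a graph, and a recovered vertex is protected only against the infection that it had last. The epidemic threshold of this process is known for cliques, and long survival is known for graphs that approximate cliques.

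We show that the threshold is governed by the largest adjacency eigenvalue~$\Lambda$. Let $\theta=\varrho_1/\lambda_1+\varrho_2/\lambda_2$, and let the recovery rates and $c>0$ be constant. If $\theta\geq(1+c)\Lambda$, the expected survival time is $O(n)$ on \emph{every} graph with $n$ vertices whose maximum degree~$\Delta$ satisfies $\Lambda\gg\sqrt{\Delta}\ln\Delta$. This bound extends to any number of infections. If $\theta\leq(1-c)\Lambda$ and $\Lambda\gg\ln n$, the process started in equilibrium survives for time $\exp(\Omega(\Lambda))$ on every graph that has an approximate leading eigenvector with comparable entries. Neither result needs expansion. Together, they give a tight threshold on all regular graphs of degree $\omega(\ln n)$ and on many heterogeneous graphs, including some with power-law degrees.

We also treat bounded degrees. On every graph, the process dies out quickly once $\theta>\Delta-2$. On random $d$-regular graphs with large constant~$d$, it survives for time $\exp(\Omega(n))$ once $\theta\leq(1-c)d$.

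The upper bound rests on an entropy argument, which shows that the infections cannot systematically favor the vertices that are susceptible to them. The lower bound rests on a Lyapunov inequality for a single vertex that can be summed over an arbitrary graph.
\end{abstract}

\section{Introduction}

The main question about a stochastic infection process is how the host graph determines its \emph{survival time}, the time until the last infected vertex recovers. Typically, the survival time jumps from polynomial to super-polynomial when the rates cross an \emph{epidemic threshold}. For a single infection, mean-field theory places this threshold at the largest eigenvalue~$\Lambda$ of the adjacency matrix~\cite{PCF10,VOK09}. For the SIS process, one direction of this prediction is a classical theorem that holds on all graphs~\cite{GMT05}.

Much less is known when several infections interact. Klodt and Krejca~\cite{KK26} recently introduced the \emph{IRIR process}, in which vertices cycle through the states $I_1\to R_1\to I_2\to R_2\to I_1$. A vertex in state~$I_j$ recovers at rate~$\varrho_j$ and passes infection~$j$ at rate~$\lambda_j$ to each neighbor that has recovered from the other infection. Neither infection persists alone, since each needs the other to renew its susceptible vertices. On a clique with $n$ vertices, Klodt and Krejca prove that the threshold lies where
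\[
\theta=\frac{\varrho_1}{\lambda_1}+\frac{\varrho_2}{\lambda_2}
\]
crosses~$n$. They ask what happens on heterogeneous graphs, in the presence of high-degree vertices, with more than two infections, and when the infections differ greatly in strength.

Two obstacles appear once the graph is not perfectly mixed. First, comparing each infection to an SIS process gives extinction only for $\max_j\varrho_j/\lambda_j>\Lambda$, which loses a factor of up to~$2$. Immunity in the IRIR process does not fade when the infections become rare, so its spatial pattern matters even then. Second, this pattern can stop both infections far above the threshold. In a bipartite graph, one side may be immune to the first infection and the other side to the second.

\paragraph{Our Contribution}
We overcome both obstacles and locate the threshold at $\theta=\Lambda$ on a large class of graphs.

\textbf{The epidemic threshold.}
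For $\theta\geq(1+c)\Lambda$, we prove linear expected survival time on all graphs with $\Lambda\in\omega(\sqrt\Delta\ln\Delta)$, from all initial configurations (Theorem~\ref{thm:die}). Since $\Lambda\geq\sqrt\Delta$ always holds, this excludes only graphs whose largest eigenvalue is, up to a logarithmic factor, that of a single star in them. For $\theta\leq(1-c)\Lambda$, we prove long survival on all \emph{delocalized} graphs, which have an approximate leading eigenvector with comparable entries (Theorem~\ref{thm:survive}). The two infection rates may have different orders of magnitude. The resulting tight threshold (Corollary~\ref{cor:main}) covers all regular graphs of degree $\omega(\ln n)$ and allows unbounded degree ratios.

For graphs that are not delocalized, we do not obtain the tight constant. We show that any subgraph of large minimum degree sustains the process (Theorem~\ref{thm:core}). This determines the threshold up to a constant factor on all graphs with $\Delta\in O(\Lambda)$ and $\Lambda\in\omega(\ln n)$.

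\textbf{Graphs of bounded degree.}
We prove a non-asymptotic criterion: on every graph, the process dies out quickly if $\theta>\Delta-2$ (Theorem~\ref{thm:degree}). On good expanders of large constant degree~$d$, we prove survival for time $\exp(\Omega(n))$ if $\theta\leq(1-c)d$ (Corollary~\ref{cor:expander}).

\textbf{More than two infections.}
Theorem~\ref{thm:die} holds for any constant number of infections. It proves the extinction side of the threshold predicted in~\cite{KK26} for cliques and extends it to general graphs.

\paragraph{Outline}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:results} states our results and explains the two main arguments. Section~\ref{sec:more} covers more than two infections, and Section~\ref{sec:outlook} lists open problems. The appendix contains all proofs.

\section{Related Work}\label{sec:related}

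\textbf{Novelty of our results.}
The closest work is~\cite{KK26}. For constant recovery rates and infection rates of order $1/n$ on the clique, it bounds the expected survival time by $O(n\ln n)$ on one side of the threshold and proves survival for time $\exp(\Omega(n/\ln n))$ on the other. The latter bound extends to jumbled graphs. On cliques, our results give $O(n)$ and $\exp(\Omega(n))$. However, the lower bound in~\cite{KK26} allows any start with linearly many vertices in each infection, whereas ours starts in equilibrium. Proposition~\ref{prop:bipartite} shows that the weaker starting condition does not suffice on general regular graphs.

For a single infection, Ganesh, Massouli\'e, and Towsley~\cite{GMT05} prove fast extinction of the SIS process under a spectral condition and long survival under an isoperimetric one. Friedrich et al.~\cite{FGK24} locate the threshold of the SIRS process on expanders. Recent work proves long SIRS survival on connected stars~\cite{GKK26}, on sparse random graphs~\cite{LN26}, and on power-law graphs~\cite{HDM26}. In these processes, all vertices become susceptible when the infection is absent, so neither of the above obstacles occurs. The spectral criterion of Prakash et al.~\cite{PCF10} covers many single-infection models, but it concerns a deterministic approximation.

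\textbf{Novelty of our analysis.}
Mean-field equations with one distribution per vertex go back to~\cite{LY76,VOK09}. They are known to approximate the stochastic process over bounded time intervals~\cite{SK23,KR24}, and our coupling with independent vertices is of this kind. Coppini~\cite{Cop22} uses stability to reach long times for oscillators on graphs close to the clique. The quadratic part of our Lyapunov function is the second-order expansion of the function in~\cite{KK26}. We prove that it satisfies an input--output inequality at a single vertex. Summing such inequalities over a network is a standard idea in control theory~\cite{Wil72,MH78}.

Our upper bound does not use a mean-field limit. It bounds the bias of an adaptively selected martingale by the entropy of the selection, an idea familiar from adaptive data analysis~\cite{RZ16}. We count the selections with the normal form of Cartier and Foata~\cite{CF69}. The new ingredient is a short random summary of the trajectory that reproduces the relevant integrand exactly in expectation.

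\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.}
A graph $G=(V,E)$ is finite and simple, with $n$ vertices and at least one edge. We write $A$ for its adjacency matrix, $\Lambda$ for the largest eigenvalue of~$A$, $d_v$ for the degree of~$v$, and $\delta$ and~$\Delta$ for the minimum and maximum degree. The neighborhood of~$v$ is $N(v)$, and $N(W)=\bigcup_{w\in W}N(w)$. Inequalities between vectors hold entrywise, and $\|\cdot\|$ is the Euclidean norm. Constants depend neither on the graph nor on the infection rates.

\paragraph{The IRIR process.}
We define the process for $k\geq2$ infections. Unless stated otherwise, $k=2$. Each vertex is in a state $I_j$ or~$R_j$ with $j\in\{1,\dots,k\}$, and we call $j$ its \emph{type}. It is \emph{susceptible to~$j$} if it is in a state~$R_i$ with $i\neq j$. The \emph{pressure} of infection~$j$ on~$v$ at time~$t$ is
\[
g_{j,v}(t)=\lambda_j\cdot|\{w\in N(v)\mid w\text{ is in state }I_j\text{ at time }t\}|.
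\]

We use the following construction, which has the same transition rates as the one in~\cite{KK26}. For each $v$ and~$j$, take a Poisson \emph{recovery clock} of rate~$\varrho_j$ and a Poisson point process $\Pi_{j,v}$ of intensity~$1$ on $\R_{\geq0}^2$, all independent. When its $j$-th recovery clock triggers, a vertex in state~$I_j$ moves to~$R_j$. A point $(t,\ell)\in\Pi_{j,v}$ with $\ell\leq g_{j,v}(t-)$ is an \emph{attempt} of~$j$ at~$v$. If $v$ is susceptible to~$j$, the attempt moves $v$ to~$I_j$. Otherwise, nothing happens.

The survival time~$T$ is the first time at which no vertex is infected. We write $\varrho_{\min}=\min_j\varrho_j$. Following~\cite{KK26}, we call $a_j=\varrho_j/\lambda_j$ the \emph{weakness score} of infection~$j$, and we define
\begin{equation}\label{eq:theta}
\theta=\min_{S\subseteq\{1,\dots,k\},\ |S|\geq2}\ \frac{1}{|S|-1}\sum_{j\in S}a_j .
\end{equation}
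For $k=2$, this is $\theta=a_1+a_2$.

\paragraph{Delocalized and diffuse graphs.}
For $\kappa\geq1$, let
\[
\Lambda_\kappa=\max_{z\in[1,\kappa]^V}\ \min_{v\in V}\frac{(Az)_v}{z_v}.
\]
Then $\delta=\Lambda_1\leq\Lambda_\kappa\leq\min(\Lambda,\kappa\delta)$. A sequence of graphs is \emph{delocalized} if for each constant $c>0$ there is a constant~$\kappa$ such that $\Lambda_\kappa\geq(1-c)\Lambda$ for all sufficiently large~$n$. In this case, $\delta\in\Theta(\Lambda)$.

A graph is \emph{$(s,\eta)$-diffuse} if for each $W\subseteq V$ with $|W|\leq s$, at most $|W|/4$ vertices~$v$ have $\eta d_v$ or more neighbors in~$W$. We use this expansion property only for bounds that are exponential in~$n$.

\paragraph{The equilibrium distribution.}
Let $k=2$, $h_j=1/\varrho_j$, and $h=h_1+h_2$. The map $\Psi$ with $\Psi(x)_v=(Ax)_v/(\theta+h(Ax)_v)$ is continuous and monotone on $[0,1/h]^V$. Its iterates from the constant vector $1/h$ decrease to its largest fixed point~$\phi$. Whenever we use~$\phi$, it is positive (Lemma~\ref{lem:phi}). We then define
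\begin{equation}\label{eq:equilibrium}
b_{j,v}=\frac{a_j}{(A\phi)_v},\qquad\text{so that}\qquad \phi_v\,(h_1+h_2+b_{1,v}+b_{2,v})=1 .
\end{equation}
In the \emph{equilibrium distribution}, the vertices are independent. Vertex~$v$ is in state~$I_j$ with probability $h_j\phi_v$ and is susceptible to~$j$ with probability $b_{j,v}\phi_v$. The expected pressure of~$j$ on~$v$ is then $1/b_{j,v}$, and $\phi_v$ is the rate at which $v$ completes cycles under these pressures.

\section{Bounds on the Survival Time on General Graphs}\label{sec:results}

Our main result is the following threshold.

\begin{corollary}\label{cor:main}
Consider a delocalized sequence of graphs with $\Lambda\in\omega(\ln n)$ and $\Lambda\in\omega(\sqrt\Delta\ln\Delta)$. Let the recovery rates and $c\in(0,1)$ be constant, and let the infection rates be arbitrary.
\begin{enumerate}
\item If $\theta\geq(1+c)\Lambda$, then $\E[T]\in O(n)$ from every initial configuration.
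\item If $\theta\leq(1-c)\Lambda$ and the process starts in the equilibrium distribution, then $T\geq\exp(\Omega(\Lambda))$ with probability $1-\exp(-\Omega(\Lambda))$.
\end{enumerate}
\end{corollary}

The corollary applies to all $d$-regular graphs with $d\in\omega(\ln n)$, where the threshold is~$d$. It also applies to all graphs with $\Lambda\in\omega(\ln n)$ that have a positive leading eigenvector whose entries differ by a constant factor. Moreover, it applies to Chung--Lu graphs with large expected degrees~$w_v$ that follow a truncated power law with exponent above~$3$. There, the threshold is $\sum_vw_v^2/\sum_vw_v$ rather than the average degree (Appendix~\ref{ap:classes}).

The exponent is optimal. For infection rates of order $1/d$, a clique with $d+1$ vertices loses all infections within one time unit with probability $\exp(-O(d))$. Hence, on disjoint copies of this clique, $\E[T]\leq n\exp(O(d))$.

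Corollary~\ref{cor:main} combines the next two theorems.

\begin{theorem}\label{thm:survive}
Let $\varrho_1,\varrho_2>0$, $\kappa\geq1$, and $c\in(0,1)$ be constants. There are constants $\eta,c_T,C>0$ such that the following holds. Let $G$ be a graph, and let $\lambda_1,\lambda_2>0$ satisfy $\theta\leq(1-c)\Lambda_\kappa$. Run the IRIR process on~$G$, or on a supergraph in which each vertex~$v$ of~$G$ has at most $\eta d_v$ additional edges. Start the vertices of~$G$ in the equilibrium distribution of~$G$. Then, with all graph parameters referring to~$G$, we have for all $t\geq0$:
\begin{enumerate}
\item $\Pr[T\leq t]\leq C(t+1)\,n\exp(-c_T\delta)$.
\item If $G$ is $(\sigma n,\eta)$-diffuse for a $\sigma\in(0,1]$ and $\delta\geq C/\sigma$, then $\Pr[T\leq t]\leq2(t+1)\exp(-c_T\sigma n\delta/\Delta)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:die}
Let $k\geq2$ and $c\in(0,1)$. There is a constant $C$, depending only on $k$ and~$c$, such that the following holds for the process with $k$ infections on any graph, with any rates and any initial configuration. If $\Lambda\leq(1-c)\theta$ and $\theta\geq C\sqrt\Delta\ln(2\Delta)$, then $\E[T]\leq Cn/\varrho_{\min}$.
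\end{theorem}

In terms of the maximum degree, we obtain a criterion without any error term.

\begin{theorem}\label{thm:degree}
Consider the IRIR process on any graph, with any rates and any initial configuration. If $\theta>\Delta-2$, then
\[
\E[T]\leq\frac{2(\theta+2)}{\theta+2-\Delta}\cdot\frac{n}{\varrho_{\min}} .
\]
\end{theorem}

In particular, no constant rates lead to long survival on paths or cycles. For large degrees, the criterion is asymptotically tight, even if the degree does not grow with~$n$.

\begin{corollary}\label{cor:expander}
Let the recovery rates and $c\in(0,1)$ be constant. There are constants $d_0,\nu>0$ such that the following holds. Let $G$ be connected and $d$-regular with $d\geq d_0$, and let all eigenvalues other than $\pm d$ have absolute value at most~$\nu d$. If $\theta\leq(1-c)d$ and the process starts in the equilibrium distribution, then $T\geq\exp(\Omega(n))$ with probability $1-\exp(-\Omega(n))$.
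\end{corollary}

This covers cliques and complete bipartite graphs with equal sides. It also covers random $d$-regular graphs with large constant~$d$, whose non-trivial eigenvalues have absolute value at most $2\sqrt{d-1}+1$ with probability $1-o(1)$~\cite{Fri08}.

At the price of a constant factor, the lower bound needs no assumption on the graph as a whole.

\begin{theorem}\label{thm:core}
Let the recovery rates be constant. There is a constant $c_H>0$ such that the following holds. Let $G$ contain a subgraph~$H$ of minimum degree~$d$, and let $\theta\leq c_Hd$. Start each vertex of~$H$ independently and uniformly in $I_1$ or~$I_2$. Then $\Pr[T\leq t]\leq2n(t+1)\exp(-c_Hd/4)$ for all $t\geq0$. Moreover, every graph has such a subgraph with $d\geq\Lambda^2/(4\Delta)$.
\end{theorem}

Last, the initial pattern of immunity matters. For infection rates of order $1/d$, however far above the threshold, the following start has linearly many vertices in each infection when $x$ is a small multiple of~$d$, and it likely dies out.

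\begin{proposition}\label{prop:bipartite}
Let $G$ be complete bipartite with $d$ vertices per side, and let $r=\max(1,d/a_1,d/a_2)$. Let the left side have type~$1$ and the right side type~$2$, with $x$ infected vertices on each side. Then with probability at least $1-12r^3x/d$, fewer than $d/2$ infections ever occur.
\end{proposition}

\paragraph{Proof overview.}
Theorem~\ref{thm:degree} follows by counting edges whose endpoints have different types. An infection can cross only such an edge, and crossing it makes the types equal. Theorem~\ref{thm:core} follows from a pattern of clock triggers that puts a vertex into a given infected state regardless of additional attempts. We now explain the two main theorems.

\subsection{Deriving a Local Potential}

Consider one vertex under given time-dependent pressures. Let $y=(y_1,y_2)$ be the relative deviations of these pressures from equilibrium, and let $i=(i_1,i_2)$ be the relative deviations of the probabilities that the vertex is infected. For small~$y$, we construct a potential $U\geq0$ with
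\[
U'\leq q(y)-(1+\gamma)q(i)-\gamma U ,
\]
where $\gamma>0$ is constant and $q(y)$ is proportional to $a_1y_1^2+a_2y_2^2$ (Lemma~\ref{lem:single}). Thus, a vertex passes on a smaller deviation than it receives. The form~$q$ is the same at all vertices, whatever their degrees, and the input of a vertex is a weighted average of the outputs of its neighbors. By convexity, a weighted sum of the potentials around any vertex decays exponentially (Lemma~\ref{lem:network}).

We then split time into overlapping phases of constant length. In each phase, we couple the process to independent vertices that follow the mean-field equations. Since these equations forget their initial state within half a phase, the errors of different phases do not add up.

\subsection{Counting Wasted Attempts}

An attempt is wasted if the previous attempt at the same vertex came from the same infection. If the pressures were deterministic, a Cauchy--Schwarz-type inequality would show that enough attempts are wasted to give Theorem~\ref{thm:die}. In reality, future pressures depend on past attempts. This causes an error $\E\int K\dd M$, where $M$ is a martingale but $K$ depends on the future (Lemma~\ref{lem:waste}).

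To bound the error, we place random \emph{marks} on each vertex in state~$I_j$ at rate~$\lambda_j$. The value of~$K$ at a vertex is then the conditional probability that the next mark in its neighborhood belongs to a given infection. If the order of the marks is guessed in advance, the integral becomes a martingale, and we take a union bound over all guesses (Lemma~\ref{lem:entropy}). Each mark costs $O(\ln\Delta)$ bits, but it serves all neighbors of the marked vertex at once. Hence, there are far fewer marks than attempts, and the error is small.

\section{Bounds for More than Two Infections}\label{sec:more}

From the equilibria of the mean-field equations on the clique, Klodt and Krejca~\cite[Section~5]{KK26} predict that $k$ infections all die out if the value~$\theta$ in~\eqref{eq:theta} exceeds~$n$. They note that the graph structure could change these dynamics drastically. Theorem~\ref{thm:die} proves their prediction, with a margin of $1+c$, and shows that it remains valid on general graphs when $n$ is replaced by~$\Lambda$. No arrangement of the infections in space or time lets them survive beyond this point, unless $\Lambda\in O(\sqrt\Delta\ln\Delta)$.

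If a pair of infections attains the minimum in~\eqref{eq:theta}, this bound is tight on the graphs of Corollary~\ref{cor:main}, since we may start with only these two infections. We do not prove tightness when the minimum needs three or more infections.

\section{Outlook}\label{sec:outlook}

The main open problem is to remove delocalization from Corollary~\ref{cor:main}. Our potential decays slowly at vertices that are rarely infected, and we cannot exclude that regions of such vertices disturb the rest of the graph. It is also open whether Theorem~\ref{thm:die} needs its condition on~$\Delta$.

We conjecture that $\theta=d-2$ is the exact threshold on random $d$-regular graphs, at least for large~$d$. Our reason is heuristic. For identical infections, an isolated outbreak resembles a step of the Wolff algorithm~\cite{Wol89} for the Ising model with bond probability $\lambda/(\lambda+\varrho)$. This probability equals the critical value $2/d$ of the $d$-regular tree exactly when $\theta=d-2$.

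\begin{thebibliography}{GLSS15}\small
\bibitem[CF69]{CF69} P.~Cartier and D.~Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Mathematics 85. Springer, 1969.
\bibitem[Cop22]{Cop22} F.~Coppini. Long time dynamics for interacting oscillators on graphs. \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem[CR11]{CR11} F.~Chung and M.~Radcliffe. On the spectra of general random graphs. \emph{Electron. J. Combin.} 18 (2011), P215.
\bibitem[FGK+24]{FGK24} T.~Friedrich, A.~G\"obel, N.~Klodt, M.~S. Krejca, and M.~Pappik. Analysis of the survival time of the SIRS process via expansion. \emph{Electron. J. Probab.} 29 (2024).
\bibitem[Fin92]{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992).
\bibitem[Fri08]{Fri08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195 (2008).
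\bibitem[GKK26]{GKK26} A.~G\"obel, N.~Klodt, and M.~S. Krejca. Reemergence of the epidemic threshold in SIRS infections on connected stars. arXiv:2605.19835, 2026.
\bibitem[GLSS15]{GLSS15} D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47 (2015).
\bibitem[GMT05]{GMT05} A.~Ganesh, L.~Massouli\'e, and D.~Towsley. The effect of network topology on the spread of epidemics. \emph{INFOCOM}, 2005.
\bibitem[HDM26]{HDM26} Z.~He, S.~Dhara, and D.~Mukherjee. Waning immunity fails to restore a positive epidemic threshold on power-law networks. arXiv:2604.24684, 2026.
\bibitem[KK26]{KK26} N.~Klodt and M.~S. Krejca. A tight epidemic threshold for competing stochastic infection processes with mutually exclusive immunity. arXiv:2605.19933, 2026.
\bibitem[KR24]{KR24} D.~Keliger and B.~R\'ath. Concentration and mean field approximation results for Markov processes on large networks. arXiv:2408.16908, 2024.
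\bibitem[LN26]{LN26} P.~Lam and O.~Nguyen. Supercriticality of the SIRS on random networks. arXiv:2604.28150, 2026.
\bibitem[LY76]{LY76} A.~Lajmanovich and J.~A. Yorke. A deterministic model for gonorrhea in a nonhomogeneous population. \emph{Math. Biosci.} 28 (1976).
\bibitem[MH78]{MH78} P.~Moylan and D.~Hill. Stability criteria for large-scale systems. \emph{IEEE Trans. Automat. Control} 23 (1978).
\bibitem[Oli09]{Oli09} R.~I. Oliveira. Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges. arXiv:0911.0600, 2009.
\bibitem[PCF+10]{PCF10} B.~A. Prakash, D.~Chakrabarti, M.~Faloutsos, N.~Valler, and C.~Faloutsos. Got the flu (or mumps)? Check the eigenvalue! arXiv:1004.0060, 2010.
\bibitem[RZ16]{RZ16} D.~Russo and J.~Zou. Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}, 2016.
\bibitem[SK23]{SK23} A.~Sridhar and S.~Kar. Mean-field approximations for stochastic population processes with heterogeneous interactions. \emph{SIAM J. Control Optim.} 61 (2023).
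\bibitem[VOK09]{VOK09} P.~Van Mieghem, J.~Omic, and R.~Kooij. Virus spread in networks. \emph{IEEE/ACM Trans. Netw.} 17 (2009).
\bibitem[Wil72]{Wil72} J.~C. Willems. Dissipative dynamical systems, part I: General theory. \emph{Arch. Ration. Mech. Anal.} 45 (1972).
\bibitem[Wol89]{Wol89} U.~Wolff. Collective Monte Carlo updating for spin systems. \emph{Phys. Rev. Lett.} 62 (1989).
\end{thebibliography}

\newpage
\appendix

\section{Mathematical Tools}

Besides the Chernoff and Hoeffding bounds, we use the following facts.

\begin{lemma}[Finner's inequality~\cite{Fin92}, see also~\cite{GLSS15}]\label{lem:finner}
Let $f_1,\dots,f_n$ be non-negative functions of independent random variables, where each variable affects at most $\Delta$ functions. Then $\E[\prod_vf_v]\leq\prod_v\E[f_v^\Delta]^{1/\Delta}$.
\end{lemma}

\begin{lemma}[\cite{Oli09,CR11}]\label{lem:matrix}
If a random graph has independent edges and maximum expected degree $\bar\Delta\in\omega(\ln n)$, then $A-\E[A]$ has operator norm $O(\sqrt{\bar\Delta\ln n})$ with probability $1-o(1)$.
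\end{lemma}

\begin{lemma}\label{lem:exponential}
Let $X$ be a compensated jump process with $X_0=0$, jumps in $[-1,1]$, and total jump intensity at most $g(t)$, where $g$ is bounded and predictable. Then $\E[\exp(\xi X_t-\xi^2\int_0^tg)]\leq1$ for all $\xi\in(0,1]$.
\end{lemma}

This is the usual exponential supermartingale, combined with $\ee^x-1-x\leq x^2$ for $|x|\leq1$.

\begin{lemma}\label{lem:time}
Up to any stopping time, the expected time that $v$ spends in state~$I_j$ is at most $1/\varrho_j$ times the expected number of its visits to~$I_j$, counting a visit at time~$0$. In particular, if the expected total number of infections is~$F$, then $\E[T]\leq(F+n)/\varrho_{\min}$.
\end{lemma}

Indeed, $\varrho_j$ times this expected time is the expected number of recoveries, and each visit ends with at most one recovery.

\section{Deriving the Lyapunov Function}\label{ap:lyapunov}

In this section and in Appendix~\ref{ap:survive}, we work under the assumptions of Theorem~\ref{thm:survive}. All constants, including those in $O(\cdot)$, depend only on $\varrho_1,\varrho_2,\kappa$, and~$c$. We write $j'=3-j$ and $\alpha_j=a_j/\theta$, so $\alpha_1+\alpha_2=1$. A prime on a function denotes its time derivative.

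We first show that every vertex is infected regularly in equilibrium.

\begin{lemma}\label{lem:phi}
Let $\phi_0=c/(h\kappa)$. Then $\phi_0\leq\phi_v\leq1/h$ for all $v\in V$.
\end{lemma}

\begin{proof}
Let $z$ attain $\Lambda_\kappa$, and let $x=\phi_0z$. Then $Ax\geq\theta x/(1-c)$ and $hx_v\leq c$. Hence, $\Psi(x)_v\geq x_v/(1-c+hx_v)\geq x_v$. By monotonicity, all iterates of~$\Psi$ from $1/h$ are at least~$x$.
\end{proof}

\subsection{A single vertex}

Fix a vertex, and drop its index. Let $b=b_1+b_2$. By~\eqref{eq:equilibrium}, we have $b_j=\alpha_jb$ and $b\leq1/\phi_0$. Given continuous functions $y_1,y_2$ with values in $[-1/2,1/2]$, consider the four-state chain that leaves $I_j$ at rate~$\varrho_j$ and, when susceptible to~$j$, enters $I_j$ at rate $(1+y_j(t))/b_j$.

Write its probability of being in~$I_j$ as $h_j\phi(1+i_j)$ and its probability of being susceptible to~$j$ as $p_j=b_j\phi(1+s_j)$. With $e_j=y_j-i_j$, the forward equations are
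\begin{equation}\label{eq:forward}
h_j\,i_j'=e_j+(1+y_j)s_j,\qquad b_j\,s_j'=i_{j'}-y_j-(1+y_j)s_j .
\end{equation}
Since the four probabilities sum to~$1$, we have
\begin{equation}\label{eq:sum}
\bar s:=b_1s_1+b_2s_2=-(h_1i_1+h_2i_2).
\end{equation}
Furthermore, $p_j'\leq\varrho_{j'}-p_j/(2b_j)$ implies
\begin{equation}\label{eq:susceptible}
\frac{p_j(t)}{b_j}\leq2\varrho_{j'}+\frac{p_j(0)}{b_j}\,\ee^{-t/(2b_j)} .
\end{equation}

For $x\in\R^2$, let $q(x)=h(\alpha_1x_1^2+\alpha_2x_2^2)$. This form does not depend on the vertex.

\begin{lemma}\label{lem:single}
There are constants $\eps_0\in(0,1/2]$ and $\gamma>0$ and a quadratic form~$U$ in $(i_1,i_2,s_1,s_2)$ with the following properties. For every distribution, $U\geq0$ and $i_1^2+i_2^2\in O(U)$. For every initial distribution, $U\in O(1)$ at time~$1$. Last, whenever $|y_1|,|y_2|\leq\eps_0$,
\[
U'\leq q(y)-(1+\gamma)q(i)-\gamma U .
\]
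\end{lemma}

\begin{proof}
By symmetry, assume that $\alpha_2\geq1/2$. We start with
\[
U_0=\sum_j\alpha_j\bigl(h\,h_j\,i_j^2+h_{j'}b_j\,s_j^2\bigr).
\]
By~\eqref{eq:forward},
\[
U_0'=2\sum_j\alpha_j\Bigl(h\,i_je_j+s_j\bigl(h\,i_j+h_{j'}i_{j'}-h_{j'}y_j\bigr)-h_{j'}s_j^2+y_js_j\bigl(h\,i_j-h_{j'}s_j\bigr)\Bigr).
\]
By~\eqref{eq:sum}, we have $h\,i_j+h_{j'}i_{j'}-h_{j'}y_j=-\bar s-h_{j'}e_j$. We also have $\sum_j\alpha_js_j=\bar s/b$ and $2i_je_j=y_j^2-i_j^2-e_j^2$. Substituting these identities gives
\begin{align*}
U_0'={}&q(y)-q(i)-\frac{2\bar s^2}{b}-\sum_j\alpha_j\Bigl(h_je_j^2+h_{j'}(e_j+s_j)^2+h_{j'}s_j^2\Bigr)\\
&+2\sum_j\alpha_jy_js_j\bigl(h\,i_j-h_{j'}s_j\bigr).
\end{align*}
Let $D=\bar s^2+e_2^2+\alpha_1s_1^2+s_2^2$ and $D^+=D+i_1^2+i_2^2$. Since $b\leq1/\phi_0$ and $\alpha_2\geq1/2$, there are constants $c_1,C_1>0$, independent of~$\eps_0$, with
\begin{equation}\label{eq:U0}
U_0'\leq q(y)-q(i)-c_1D+C_1\eps_0D^+ .
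\end{equation}

The term $D$ does not control $i_1$ and~$i_2$. We correct this with $X=b_2s_2i_2$. By~\eqref{eq:sum}, we have $i_1-i_2=-(\bar s+h\,i_2)/h_1$. Hence, by~\eqref{eq:forward},
\begin{align*}
X'&=i_2\Bigl(-\frac{\bar s+h\,i_2}{h_1}-e_2-(1+y_2)s_2\Bigr)+\frac{b_2s_2}{h_2}\bigl(e_2+(1+y_2)s_2\bigr)\\
&\leq-i_2^2+O\bigl(|i_2|\sqrt D+D\bigr)\leq-\tfrac12i_2^2+C_2D
\end{align*}
for a constant~$C_2$ independent of~$\eps_0$.

Since $\alpha_2\geq1/2$ and $b_2\leq1/\phi_0$, we have $|X|\in O(U_0)$. Choose a constant $\mu>0$ with $\mu|X|\leq U_0/2$ and $\mu C_2\leq c_1/2$, and let $U=U_0+\mu X$. By~\eqref{eq:sum}, we have $i_1^2\in O(\bar s^2+i_2^2)$. Together with~\eqref{eq:U0}, this yields a constant $c_2>0$, independent of~$\eps_0$, with
\[
U'\leq q(y)-q(i)-(c_2-C_1\eps_0)D^+ .
\]
Let $\eps_0=\min(1/2,\,c_2/(2C_1))$. Since $U+q(i)\in O(D^+)$, the claimed inequality holds for a small constant~$\gamma$.

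It remains to bound~$U$. We have $i_2^2\in O(U_0)$ and $\bar s^2\leq2b\sum_j\alpha_jb_js_j^2\in O(U_0)$. Thus, $i_1^2+i_2^2\in O(U)$. The values~$i_j$ are always bounded, because $\phi\geq\phi_0$. At time~$1$, the values~$s_j$ are bounded by~\eqref{eq:susceptible}, because $\ee^{-1/(2x)}/x\leq1$ for all $x>0$. Hence, $U\in O(1)$ at time~$1$.
\end{proof}

\subsection{Stability on the whole graph}

Define the stochastic matrix $P$ by $P_{vw}=A_{vw}\phi_w/(A\phi)_v$. The \emph{clipped system} consists of the equations~\eqref{eq:forward} for all vertices, with the following inputs. Let
\[
y_{j,v}=\sum_wP_{vw}\,i_{j,w},
\]
and let the input of~$v$ be $\hat y_{j,v}$, the point of $[-\eps_0,\eps_0]$ closest to~$y_{j,v}$. This is a Lipschitz system on a product of probability simplices, so it has a unique solution for all times. The equilibrium distribution is a constant solution with $y=0$.

\begin{lemma}\label{lem:network}
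There is a constant $\tau\geq2$ such that every solution of the clipped system satisfies $|y_{j,v}(t)|\leq\eps_0/2$ for all $j$, all~$v$, and all $t\geq\tau-1$.
\end{lemma}

\begin{proof}
Let $\mathbf U$ and $\mathbf q$ be the vectors with entries $U_v$ and $q(i_v)$. By convexity, $q(\hat y_v)\leq q(y_v)\leq(P\mathbf q)_v$. Lemma~\ref{lem:single} therefore gives
\[
\mathbf U'\leq P\mathbf q-(1+\gamma)\mathbf q-\gamma\mathbf U .
\]
Let $\Gamma=\sum_{m\geq0}(1+\gamma)^{-m}P^m$. This matrix is entrywise at least the identity, and its row sums are $1+1/\gamma$. Moreover, $\Gamma(P\mathbf q-(1+\gamma)\mathbf q)=-(1+\gamma)\mathbf q\leq0$. Hence, $(\Gamma\mathbf U)'\leq-\gamma\Gamma\mathbf U$. For $t\geq1$, we obtain $U_v(t)\leq(\Gamma\mathbf U)_v(t)\in O(\ee^{-\gamma t})$. The same bound follows for $i_{j,v}^2$ and thus for~$y_{j,v}^2$.
\end{proof}

\section{Bounding the Survival Times}

\subsection{Long survival on delocalized graphs}\label{ap:survive}

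We now transfer Lemma~\ref{lem:network} to the stochastic process. Let $\beta=\max_j1/(h_j\phi_0)\geq1$, and write $P(v,W)=\sum_{w\in W}P_{vw}$. By Lemma~\ref{lem:phi}, we have $P_{vw}\leq\beta/d_v$.

Let $Y_{j,v}(t)=b_{j,v}g_{j,v}(t)-1$ be the relative deviation of the actual pressure. If the process runs on~$G$ itself, then
\begin{equation}\label{eq:Y}
Y_{j,v}(t)=\sum_wP_{vw}\Bigl(\frac{\one\{w\text{ is in state }I_j\text{ at time }t\}}{h_j\phi_w}-1\Bigr).
\end{equation}
Additional edges add at most $b_{j,v}\lambda_j\eta d_v\leq\beta\eta$. Changing the states on a set~$W$ changes the right-hand side of~\eqref{eq:Y} by at most $\beta P(v,W)$. We call $v$ \emph{unbalanced} at time~$t$ if $|Y_{j,v}(t)|>\eps_0$ for some~$j$.

\paragraph{Constants.}
Let $\zeta=1/(128\beta)$. Choose a constant $r\geq1$ such that $(\varrho_1+\varrho_2)/r+2\ee^{-r/2}$ and $2/(hr^2)$ are at most $\zeta/2$. Then define
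\[
L=64\beta(2\varrho_1+2\varrho_2+r^2),\qquad \eps(t)=\frac{\eps_0}{2}\,\ee^{L(t-2\tau)},\qquad \eta=\frac{\eps(0)}{4\beta^2}.
\]

\paragraph{Phases.}
For $m\geq0$, \emph{phase~$m$} is the interval $[m\tau,(m+2)\tau]$. Let $B_0=\emptyset$, and let $B_1$ be the set of vertices that are unbalanced at some time in $[0,2\tau]$. For $m\geq2$, let $B_m$ be the set of vertices that are unbalanced at some time in $[m\tau-1,(m+1)\tau]$. We use phase~$m$ to bound $B_{m+1}$ in terms of~$B_m$. From now on, we fix $m$ and measure time from the start of the phase.

\paragraph{Copies.}
Each vertex $w$ of~$G$ receives a \emph{copy}, which starts in the current state of~$w$. There is one exception: if $m\geq1$ and $w$ was unbalanced at some time in $[-1,0]$, its copy starts in~$I_1$. Such a vertex lies in~$B_m$.

Let $y$ and~$\hat y$ belong to the solution of the clipped system that starts from the initial states of the copies if $m\geq1$, and from the equilibrium distribution if $m=0$. The copy of~$w$ uses the recovery clocks and point processes of~$w$. It treats $(t,\ell)\in\Pi_{j,w}$ as an attempt if $b_{j,w}\ell\leq1+\hat y_{j,w}(t)$, whereas $w$ does so if $b_{j,w}\ell\leq1+Y_{j,w}(t-)$.

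For $m\geq1$, all statements about the law of the copies are conditional on the past up to time~$0$. The copies are independent, and their distributions are given by the clipped system. Let $\tilde Y_{j,v}$ be the right-hand side of~\eqref{eq:Y} evaluated at the copies. Then $\E[\tilde Y_{j,v}(t)]=y_{j,v}(t)$.

Let $J(t)$ be the set of all~$w$ for which there are a $j$ and a point $(t',\ell)\in\Pi_{j,w}$ with $t'\in(0,t]$ such that the copy of~$w$ is susceptible to~$j$ just before~$t'$ and
\[
|b_{j,w}\ell-1-\hat y_{j,w}(t')|\leq\eps(t').
\]
These are the vertices that may have separated from their copies.

Vertices under very high pressure need extra care. For $m\geq1$, call $w$ \emph{flagged} if one of its recovery clocks triggers in $(-1/r,0]$, or if there is a $j$ with $b_{j,w}\leq r^{-2}$ such that $\Pi_{j,w}$ has no point $(t,\ell)$ with $t\in(-1/r,0]$ and $b_{j,w}\ell\leq1/2$. For $m=0$, no vertex is flagged.

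We call $v$ \emph{unlucky} in either of the following cases.
\begin{enumerate}
\item[(U1)] $P(v,\{w\mid w\text{ is flagged}\})>\zeta$.
\item[(U2)] Case (U1) does not hold, and there are $t\in[0,2\tau]$ and~$j$ such that $P(v,J(t))>\eps(t)/(4\beta)$ or $|\tilde Y_{j,v}(t)-y_{j,v}(t)|>\eps(0)/4$.
\end{enumerate}

\begin{lemma}\label{lem:unlucky}
There are constants $C_0,c_0>0$ such that the following holds with $p=C_0\ee^{-c_0\delta}$. The probability that a given phase has an unlucky vertex is at most $2np$. If $p\leq1$, the probability that it has more than $s/4$ unlucky vertices is at most $2(2^np^{s/8})^{1/\Delta}$, for all $s>0$.
\end{lemma}

\begin{proof}
Fix $v$. We have $\sum_wP_{vw}^2\leq\beta/\delta$. By Hoeffding's inequality, a sum $\sum_wP_{vw}X_w$ of independent variables $X_w\in[0,\beta]$ deviates from its mean by a given positive constant with probability at most $2\exp(-\Omega(\delta))$. We apply this bound a constant number of times to show that each of the two cases has probability at most~$p$.

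\emph{Flagged vertices.} By the choice of~$r$, vertices are flagged independently with probability at most $\zeta/2$. This settles (U1). For the remaining estimates, assume that (U1) does not hold.

\emph{The set $J(t)$.} Call $w$ \emph{exposed} if its copy starts susceptible to some~$j$ with $b_{j,w}\leq r^{-2}$. For $m\geq1$, every exposed vertex is flagged. Indeed, it was not unbalanced in $[-1,0]$, so each point with $b_{j,w}\ell\leq1/2$ in $(-1/r,0]$ was an attempt. After such an attempt, $w$ can become susceptible to~$j$ only by a recovery. For $m=0$, a vertex is exposed with probability at most $2/(hr^2)$. In both cases,
\[
\sum_wP_{vw}\Pr[w\text{ is exposed}]\leq\zeta .
\]
Let $p_{j,w}(t)$ be the probability that the copy of~$w$ is susceptible to~$j$. We use~\eqref{eq:susceptible} and $\int_0^t\eps\leq\eps(t)/L$. If $b_{j,w}>r^{-2}$, the last term of~\eqref{eq:susceptible} is at most $r^2p_{j,w}(0)$. Otherwise, we use that its integral is at most $2p_{j,w}(0)$. This gives
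\[
\Pr[w\in J(t)]\leq\sum_j\int_0^t\frac{2\eps(t')}{b_{j,w}}\,p_{j,w}(t')\dd t'
\leq\eps(t)\Bigl(\frac{2(2\varrho_1+2\varrho_2+r^2)}{L}+4\Pr[w\text{ is exposed}]\Bigr).
\]
Hence, $\E[P(v,J(t))]\leq\eps(t)/(16\beta)$. Take a grid of constant size on $[0,2\tau]$ that contains both endpoints and has spacing at most $\ln(2)/L$. Except with probability $O(\exp(-\Omega(\delta)))$, we have $P(v,J(t))\leq\eps(t)/(8\beta)$ at all grid points. Since $J$ is increasing and $\eps$ at most doubles between grid points, we then have $P(v,J(t))\leq\eps(t)/(4\beta)$ for all~$t$.

\emph{The pressure of the copies.} A copy alternates between recoveries and infections, so it changes its state at most $1+4\tau(\varrho_1+\varrho_2)$ times during the phase in expectation. Its expected number of changes up to time~$t$ is continuous in~$t$. Thus, we can split the phase into a constant number of intervals such that for each interval, the set~$W$ of copies that change during it satisfies $\E[P(v,W)]\leq\eps(0)/(16\beta)$.

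Except with probability $O(\exp(-\Omega(\delta)))$, each interval has $P(v,W)\leq\eps(0)/(8\beta)$ and satisfies $|\tilde Y_{j,v}-y_{j,v}|\leq\eps(0)/16$ at its left end, for both~$j$. Within the interval, $\tilde Y_{j,v}$ then moves by at most $\eps(0)/8$, and $y_{j,v}$ moves by at most $\eps(0)/16$. The total is at most $\eps(0)/4$. This settles (U2).

\emph{The number of unlucky vertices.} The first claim is now a union bound. For the second, consider one of the two cases, and condition on the past if it is (U2) and $m\geq1$. Let $\chi_v$ indicate that this case holds for~$v$. It depends only on the randomness of the neighbors of~$v$. We apply Lemma~\ref{lem:finner} to $f_v=p^{-\chi_v/\Delta}$, which satisfies $\E[f_v^\Delta]\leq2$. Markov's inequality then gives $\Pr[\sum_v\chi_v>s/8]\leq(2^np^{s/8})^{1/\Delta}$.
\end{proof}

The next lemma is deterministic. It shows that few unlucky vertices cause few unbalanced ones.

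\begin{lemma}\label{lem:phase}
Let $G$ be $(s,\eta)$-diffuse for some $s\geq0$. If $|B_m|\leq s/2$ and phase~$m$ has at most $s/4$ unlucky vertices, then $|B_{m+1}|\leq s/2$.
\end{lemma}

\begin{proof}
Let $W_0=\emptyset$. Let $W_{l+1}$ consist of the unlucky vertices and of all~$v$ with at least $\eta d_v$ neighbors in $B_m\cup W_l$. These sets increase, and by induction, $|W_l|\leq s/4+s/4$. Let $W$ be their limit. We show that $B_{m+1}\subseteq W$.

Call a time $t$ \emph{good} if every vertex outside $B_m\cup W\cup J(t)$ agrees with its copy at time~$t$. A vertex $v\notin W$ is not unlucky and satisfies $P(v,B_m\cup W)\leq\beta\eta$. Hence, at a good time~$t$,
\begin{equation}\label{eq:envelope}
|Y_{j,v}(t)-y_{j,v}(t)|\leq\frac{\eps(0)}4+\beta P(v,J(t))+\beta P(v,B_m\cup W)+\beta\eta\leq\eps(t)\qquad\text{for all }v\notin W.
\end{equation}
If $m=0$ or $t\geq\tau-1$, then $|y_{j,v}(t)|\leq\eps_0/2$, in the second case by Lemma~\ref{lem:network}. Since $\eps(t)\leq\eps_0/2$, no vertex outside~$W$ is unbalanced at such a good time. It therefore suffices to show that all times in $[0,2\tau]$ are good.

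Time~$0$ is good. Suppose that some time is not, and let $t$ be the first one. It exists because there are only finitely many state changes. At time~$t$, a vertex $w\notin B_m\cup W\cup J(t)$ separates from its copy. Both use the same recovery clocks, so both were susceptible to some~$j$, and exactly one of them treated a point $(t,\ell)\in\Pi_{j,w}$ as an attempt.

The vertex $w$ is not unbalanced at any time in $[0,t)$. For $m\geq1$ and times up to~$\tau$, this holds because $w\notin B_m$. For the other times, we showed it above. Clipping is $1$-Lipschitz and fixes $Y_{j,w}(t-)$, so~\eqref{eq:envelope} yields $|Y_{j,w}(t-)-\hat y_{j,w}(t)|\leq\eps(t)$. The value $b_{j,w}\ell-1$ lies between these two numbers. Thus, $w\in J(t)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:survive}]
Let $G$ be $(s,\eta)$-diffuse with $s\leq n$. Suppose that none of the phases $0,\dots,\lfloor t/\tau\rfloor$ has more than $s/4$ unlucky vertices. By Lemma~\ref{lem:phase} and induction, at most $s/2<n$ vertices are unbalanced at time~$t$. If $T\leq t$, then all $Y_{j,v}(t)$ equal $-1$, and all vertices are unbalanced. Hence, $T>t$. There are at most $t+1$ such phases.

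For the first claim, note that $\Lambda_\kappa>0$ implies $\delta\geq1$, so $G$ is $(0,\eta)$-diffuse. Lemma~\ref{lem:unlucky} gives $\Pr[T\leq t]\leq2np(t+1)$.

For the second claim, let $s=\sigma n$. If $\delta\geq C/\sigma$ for a large constant~$C$, then $p\leq1$ and $2p^{\sigma/8}\leq\exp(-c_0\sigma\delta/16)$. Lemma~\ref{lem:unlucky} gives the claim with $c_T=c_0/16$.
\end{proof}

\subsection{Long survival on arbitrary graphs}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Call $[m,m+1)$ \emph{slot~$m$}. A slot is \emph{good} if throughout it, each vertex of~$H$ has at least $c_Hd$ neighbors in each of the states $I_1$ and~$I_2$. In a good slot, each $w$ in~$H$ has $g_{j,w}\geq\lambda_j\theta\geq\varrho_j$, so all points of $\Pi_{j,w}$ with $\ell\leq\varrho_j$ are attempts.

For $w$ in~$H$ and $m\geq3$, let $\mathcal E_{1,w,m}$ be the event that all of the following hold:
\begin{itemize}
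\item $\Pi_{2,w}$ has a point with $\ell\leq\varrho_2$ in slot $m-3$,
\item the second recovery clock of~$w$ triggers in slot $m-2$,
\item $\Pi_{1,w}$ has a point with $\ell\leq\varrho_1$ in slot $m-1$, and
\item the first recovery clock of~$w$ does not trigger in the slots $m-3,\dots,m$.
\end{itemize}
By the last condition, $w$ can only move forward along $R_1\to I_2\to R_2\to I_1$ during these slots. If the slots $m-3,\dots,m-1$ are good, the other conditions force it to the end of this path. Then $w$ is in state~$I_1$ throughout slot~$m$. For $m\leq2$, let $\mathcal E_{1,w,m}$ be the event that $w$ starts in~$I_1$ and that its first recovery clock does not trigger before time~$3$. Define $\mathcal E_{2,w,m}$ symmetrically.

All these events have probability at least $2c_H$ for a constant $c_H>0$. For fixed $j$ and~$m$, they are independent across~$w$. By a Chernoff bound, the event $\mathcal E_{j,w,m}$ holds for at least $c_Hd$ neighbors~$w$ of a given vertex of~$H$, except with probability $\exp(-c_Hd/4)$. If this is the case for all vertices of~$H$, both~$j$, and all $m\leq t$, then by induction all slots up to time~$t$ are good, and $T>t$. A union bound gives the first claim.

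For the second claim, let $d$ be the largest minimum degree of a subgraph. Repeatedly removing a vertex of minimum degree orients the edges with out-degrees at most~$d$. Thus, $A=B+B^{\mathsf T}$ for a non-negative matrix~$B$ with row sums at most~$d$ and column sums at most~$\Delta$. Hence, $\Lambda\leq2\sqrt{d\Delta}$.
\end{proof}

\subsection{Fast extinction}

Fix a finite time horizon~$t^*$. Integrals without limits are over $[0,t^*]$. Let $F_{j,v}$ be the expected number of times that $v$ is infected by~$j$ up to time~$t^*$. We bound $F=\sum_{j,v}F_{j,v}$ uniformly in~$t^*$, which suffices by Lemma~\ref{lem:time}.

Let $m_{j,v}$ be $\lambda_j$ times the expected time that $v$ spends in state~$I_j$ up to time~$t^*$. Write $m_v=\sum_jm_{j,v}$ and $g_w=\sum_jg_{j,w}$, and let $F_j$, $m_j$, and~$m$ denote the corresponding vectors. By the definition of the pressure and by Lemma~\ref{lem:time},
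\begin{equation}\label{eq:pressure}
\E\int g_{j,w}=(Am_j)_w\qquad\text{and}\qquad m_{j,v}\leq\frac{F_{j,v}+1}{a_j}.
\end{equation}

Let $Z_{j,w}(t)$ indicate that the latest attempt at~$w$ up to time~$t$ came from~$j$. Before the first attempt, it indicates that $j$ is the initial type of~$w$. This process jumps up at rate $(1-Z_{j,w})g_{j,w}$ and down at rate $Z_{j,w}(g_w-g_{j,w})$. Hence,
\[
M_{j,w}(t)=Z_{j,w}(t)-Z_{j,w}(0)-\int_0^t(g_{j,w}-Z_{j,w}g_w)
\]
is a martingale. Last, define
\[
K_{j,w}(t)=\int_t^{t^*}g_{j,w}(t')\exp\Bigl(-\int_t^{t'}g_w\Bigr)\dd t'\qquad\text{and}\qquad \err_{j,w}=-\E\int K_{j,w}\dd M_{j,w}.
\]
The function $K_{j,w}$ takes values in $[0,1]$. It is not adapted, and we understand the last integral as a pathwise Stieltjes integral.

\begin{lemma}\label{lem:waste}
For all $j$, all~$w$, and all $\alpha\in[0,1]$,
\[
F_{j,w}\leq(1-2\alpha)(Am_j)_w+\alpha^2(Am)_w+2\alpha^2+\err_{j,w}.
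\]
\end{lemma}

\begin{proof}
We drop the index~$w$ everywhere and the index~$j$ from $Z$, $M$, and~$K$. Between two infections of~$w$ by~$j$, there is an attempt of another infection. The same holds before the first one if $w$ starts with type~$j$. Thus, the number of infections by~$j$ is at most the number of upward jumps of~$Z$, and
\begin{equation}\label{eq:up}
F_{j,w}\leq\E\int g_j-\E\int Zg_j .
\end{equation}

The function $K$ is absolutely continuous, with $K'=gK-g_j$ and $K(t^*)=0$. The product rule gives $\mathrm d(ZK)=K\dd M+(Kg_j-Zg_j)\dd t$. Since $Z(0)K(0)\geq0$, we obtain
\begin{equation}\label{eq:dual}
\int Zg_j\geq\int Kg_j+\int K\dd M .
\end{equation}
Substituting $g_j=gK-K'$ shows that
\[
Kg_j-2\alpha g_j+\alpha^2g=g\,(K-\alpha)^2-\tfrac12\bigl((K-2\alpha)^2\bigr)' .
\]
The integral of the right-hand side is at least $-2\alpha^2$. Hence, $\int Kg_j\geq2\alpha\int g_j-\alpha^2\int g-2\alpha^2$. Combining this with \eqref{eq:pressure}, \eqref{eq:up}, and~\eqref{eq:dual} proves the claim.
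\end{proof}

The next lemma bounds the error on any fixed set of vertices. In its last sum, a vertex is counted once, however many neighbors it has in the set.

\begin{lemma}\label{lem:entropy}
For all $j$, all $W\subseteq V$, and all $\xi\in(0,1]$,
\[
\sum_{w\in W}\err_{j,w}\leq\xi\sum_{w\in W}(Am)_w+\frac1\xi\Bigl(|W|+\ln(\ee k\Delta^2)\sum_{v\in N(W)}m_v\Bigr).
\]
\end{lemma}

\begin{proof}
\emph{Marks.} Let $\mathcal A=N(W)\times\{1,\dots,k\}$. Give each $(v,i)\in\mathcal A$ a new Poisson clock of rate~$\lambda_i$, independent of everything else. A trigger in $[0,t^*]$ while $v$ is in state~$I_i$ is a \emph{mark} on~$v$ with \emph{label} $(v,i)$. Marks do not affect the process. Their expected number is $\sum_{v\in N(W)}m_v$.

For $w\in W$, let $\hat K_w(t)$ indicate that there is a mark on $N(w)$ at or after time~$t$ and that the first such mark belongs to infection~$j$. Condition on all randomness of the IRIR process. Then the marks of the infections~$i$ on $N(w)$ form independent Poisson processes with intensities~$g_{i,w}$, so $\hat K_w(t)$ has conditional expectation $K_{j,w}(t)$. The process $M_{j,w}$ is fixed by this conditioning, and its total variation is integrable. By Fubini's theorem,
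\begin{equation}\label{eq:marks}
\sum_{w\in W}\err_{j,w}=-\E\sum_{w\in W}\int\hat K_w\dd M_{j,w}.
\end{equation}

\emph{Records.} Call two labels \emph{close} if their vertices have a common neighbor in~$W$. Each label is close to at most $D=k\Delta^2$ labels, including itself. A \emph{record} is a finite, possibly empty sequence of non-empty subsets of~$\mathcal A$, called \emph{layers}, with two properties. No two distinct labels in a layer are close, and each label in a layer after the first is close to a label in the previous layer. The size $|x|$ of a record~$x$ is the sum of the sizes of its layers. For each $w\in W$, the labels with vertex in $N(w)$ are pairwise close. Thus, reading them layer by layer gives a sequence~$x_w$ of labels.

The actual marks define a record~$x^*$ as follows. Process them in chronological order. Put the label of each mark into the layer directly after the last layer that contains a close label, or into the first layer if there is none. Then $x^*_w$ lists the marks on $N(w)$ in chronological order, and $|x^*|$ is the number of marks.

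We claim that
\begin{equation}\label{eq:kraft}
\sum_x(\ee D)^{-|x|}\leq\ee^{|W|}.
\end{equation}
Give each label the weight $1/(\ee D)$. By induction on~$l$, the continuations of a layer~$S$ by at most $l$ further layers have total weight at most~$\ee^{|S|}$. Indeed, the next layer~$S'$ is a subset of a set of at most $D|S|$ labels, where the empty set stands for stopping. Hence, the total weight is at most
\[
\sum_{S'}(\ee D)^{-|S'|}\,\ee^{|S'|}\leq(1+1/D)^{D|S|}\leq\ee^{|S|}.
\]
The first layer is a subset of~$\mathcal A$, and $|\mathcal A|\leq D|W|$. The same computation proves~\eqref{eq:kraft}.

\emph{Union bound.} Fix a record~$x$. For $w\in W$, let $r_w(t)$ be the number of actual marks on $N(w)$ strictly before time~$t$. Let $\hat K^x_w(t)$ indicate that entry $r_w(t)+1$ of~$x_w$ exists and belongs to infection~$j$. This process is predictable for the joint filtration of the IRIR process and the marks, and $\hat K^{x^*}_w=\hat K_w$. Thus,
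\[
X^x=-\sum_{w\in W}\int\hat K^x_w\dd M_{j,w}
\]
is the final value of a compensated jump process with jumps in $[-1,1]$ and intensity at most $\sum_{w\in W}g_w$. Let $R=\sum_{w\in W}\int g_w$. By Lemma~\ref{lem:exponential} and~\eqref{eq:kraft},
\[
\E\Bigl[\exp\bigl(\xi X^{x^*}-\xi^2R\bigr)(\ee D)^{-|x^*|}\Bigr]\leq\sum_x\E\Bigl[\exp\bigl(\xi X^{x}-\xi^2R\bigr)\Bigr](\ee D)^{-|x|}\leq\ee^{|W|}.
\]
Jensen's inequality gives $\xi\,\E[X^{x^*}]\leq\xi^2\,\E[R]+\ln(\ee D)\,\E[|x^*|]+|W|$. By \eqref{eq:pressure} and~\eqref{eq:marks}, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:die}]
Let $\theta'=(1-c/2)\theta$. Then $\Lambda/\theta'\leq1-c/2$. We distinguish two cases.

\emph{Case 1: some infection~$i$ has $a_i\leq c\theta/2$.} For $j\neq i$, the definition~\eqref{eq:theta} gives $a_j\geq\theta-a_i\geq\theta'$. Each infection is an attempt, so~\eqref{eq:pressure} yields $F_j\leq A(F_j+\one)/\theta'$. Hence, $\|F_j+\one\|\leq\sqrt n+(1-c/2)\|F_j+\one\|$, and thus $\sum_vF_{j,v}\leq2n/c$. A vertex cannot be infected by~$i$ twice in a row, so $F_{i,v}\leq1+\sum_{j\neq i}F_{j,v}$. This proves the theorem in this case.

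\emph{Case 2: all $a_j$ exceed $c\theta/2$.} We first choose weights. Let $S=\{j\mid a_j<\theta'\}$. We claim that
\[
\sum_{j\in S}(1-a_j/\theta')\leq1-c/2 .
\]
For $|S|\leq1$, this holds by the case assumption. For $|S|\geq2$, by~\eqref{eq:theta}, the sum is at most $|S|-(|S|-1)\theta/\theta'\leq1-c/2$. Hence, there are $\alpha_1,\dots,\alpha_k$ with
\[
\sum_j\alpha_j=1,\qquad\alpha_j\geq\frac{c}{2k},\qquad1-\alpha_j\leq\frac{a_j}{\theta'} .
\]
Let $Q=2k^2/c$, so that $\sum_j1/\alpha_j\leq Q$ and $1-\alpha_j\geq1/Q$. Define the deterministic vector $u=\sum_j(F_j+\one)/\alpha_j$. By~\eqref{eq:pressure},
\[
\sum_j\frac{1-\alpha_j}{\alpha_j}\,m_j\leq\frac{u}{\theta'}\qquad\text{and}\qquad m\leq\frac{Qu}{\theta'} .
\]

Apply Lemma~\ref{lem:waste} with $\alpha=\alpha_j$, divide by~$\alpha_j$, and sum over~$j$. The coefficient of $(Am_j)_w$ becomes $1/\alpha_j-2+1=(1-\alpha_j)/\alpha_j$. Therefore,
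\[
u_w\leq\frac{(Au)_w}{\theta'}+Q+2+\sum_j\frac{\err_{j,w}}{\alpha_j} .
\]
Let $\xi=c/(8Q^2)$ and $C'=Q+2+Q/\xi$. By Lemma~\ref{lem:entropy}, every $W\subseteq V$ satisfies
\[
\sum_{w\in W}u_w\leq\frac{1+c/8}{\theta'}\sum_{w\in W}(Au)_w+\frac{Q^2\ln(\ee k\Delta^2)}{\xi\theta'}\sum_{v\in N(W)}u_v+C'|W| .
\]
We choose $W=\{w\mid u_w>z\}$ and integrate over $z\geq0$. With $\bar u_v=\max_{w\in N(v)}u_w$, and $\bar u_v=0$ for isolated~$v$, this gives
\[
\|u\|^2\leq\frac{1+c/8}{\theta'}\,u^{\mathsf T}Au+\frac{Q^2\ln(\ee k\Delta^2)}{\xi\theta'}\,u^{\mathsf T}\bar u+C'\sum_vu_v .
\]
The first term on the right is at most $(1-3c/8)\|u\|^2$. We have $\|\bar u\|^2\leq\sum_v\sum_{w\in N(v)}u_w^2\leq\Delta\|u\|^2$. Thus, if $\theta\geq C\sqrt\Delta\ln(2\Delta)$ for a sufficiently large~$C$, the second term is at most $(c/8)\|u\|^2$. We conclude that
\[
\frac{c}{4n}\Bigl(\sum_vu_v\Bigr)^2\leq\frac c4\|u\|^2\leq C'\sum_vu_v .
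\]
Hence, $F+n\leq\sum_vu_v\leq4C'n/c$, and Lemma~\ref{lem:time} concludes the proof.
\end{proof}

For the bound in terms of the maximum degree, we count edges instead of attempts.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
An edge is \emph{discordant} if its endpoints have different types. Each infection of a vertex switches all incident edges between being discordant and not. Hence, an edge whose endpoints are infected $x$ times in total has at most $x/2+1$ maximal discordant periods. The expected number of discordant periods of all edges up to time~$t^*$ is thus at most $\Delta(F+n)/2$.

An edge is \emph{$j$-active} if one endpoint is in state~$I_j$ and the other is susceptible to~$j$. Let $x_j$ be the expected time up to~$t^*$ that edges are $j$-active, summed over all edges. Infections by~$j$ occur at rate $\lambda_j$ times the number of $j$-active edges, so $\sum_vF_{j,v}=\lambda_jx_j$.

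Within a discordant period, neither endpoint is newly infected, so the number of infected endpoints never increases. Therefore, the period contains at most one maximal interval in which the edge is active. A $j$-active interval ends at rate at least $\lambda_j+\varrho_j$. Counting the ends of active intervals gives
\[
\sum_j(1+a_j)\sum_vF_{j,v}=\sum_j(\lambda_j+\varrho_j)x_j\leq\frac{\Delta(F+n)}2 .
\]
The two infections alternate at each vertex, so $\sum_vF_{j,v}\geq(F-n)/2$ for both~$j$. Hence, $(\theta+2)(F-n)\leq\Delta(F+n)$, which rearranges to $F+n\leq2(\theta+2)n/(\theta+2-\Delta)$. Lemma~\ref{lem:time} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bipartite}]
Stop the process once at least $d/(2r^2)$ infections have occurred. Before that, fewer than $d/(2r^2)$ left vertices are susceptible to infection~$1$. Let $f_L$ and~$f_R$ be the expected numbers of infections by~$1$ on the left and on the right side of the stopped process. By Lemma~\ref{lem:time}, we have $f_R\leq r(x+f_L)$ and $f_L\leq f_R/(2r)$. Hence, $f_R\leq2rx$ and $f_L\leq x$. Infection~$2$ is symmetric, so the expected total is at most $6rx$. By Markov's inequality, the process is stopped with probability at most $12r^3x/d$.
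\end{proof}

\subsection{Applications to graph classes}\label{ap:classes}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\theta\geq(1+c)\Lambda$, then $\Lambda\leq(1-c/2)\theta$ and $\theta\in\omega(\sqrt\Delta\ln\Delta)$, so Theorem~\ref{thm:die} applies for large~$n$.

If $\theta\leq(1-c)\Lambda$, choose a constant $\kappa$ with $\Lambda_\kappa\geq(1-c/2)\Lambda$ for large~$n$. Then $\theta\leq(1-c/2)\Lambda_\kappa$ and $\delta\geq\Lambda/(2\kappa)\in\omega(\ln n)$. Apply the first part of Theorem~\ref{thm:survive} with $t=\exp(c_T\delta/2)$.
\end{proof}

If $G$ has a leading eigenvector in $[1,\kappa]^V$, then $\Lambda_\kappa=\Lambda$ and $\Delta\leq\kappa\Lambda$. For constant~$\kappa$ and $\Lambda\in\omega(\ln n)$, all assumptions of Corollary~\ref{cor:main} thus hold. Regular graphs are the case $\kappa=1$.

For Chung--Lu graphs, fix an exponent $\psi>3$, and let $\ln^4n\leq d\leq n^{1/4}$. Give vertex $v\in\{1,\dots,n\}$ the weight
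\[
w_v=\min\bigl(d\,(n/v)^{1/(\psi-1)},\ d^2/\ln^3n\bigr).
\]
With $S=\sum_vw_v$, include each edge $\{u,v\}$ independently with probability $w_uw_v/S$. The following statements hold with probability $1-o(1)$. Up to its diagonal, $\E[A]$ has rank one and eigenvalue $\sum_vw_v^2/S\geq d$. By Lemma~\ref{lem:matrix}, we have $\Lambda=(1\pm o(1))\sum_vw_v^2/S$. Chernoff bounds give $\Delta\leq2d^2/\ln^3n$, so $\Lambda\in\omega(\sqrt\Delta\ln\Delta)$. For constant~$\kappa$ and $z_v=\min(w_v/d,\kappa)$, they also give for all~$v$ that
\[
(Az)_v\geq(1-o(1))\,\frac{w_v}{S}\sum_uw_uz_u\geq(1-o(1))\,\frac{z_v}{S}\sum_{u\colon w_u\leq\kappa d}w_u^2 .
\]
The weights above $\kappa d$ contribute $O(\kappa^{3-\psi}nd^2)$ to $\sum_uw_u^2\geq nd^2$. Hence, $\Lambda_\kappa\geq(1-O(\kappa^{3-\psi})-o(1))\Lambda$, and the proof of Corollary~\ref{cor:main} applies.

\begin{proof}[Proof of Corollary~\ref{cor:expander}]
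Take $\eta$ and~$C$ from Theorem~\ref{thm:survive} with $\kappa=1$. Let $\nu=\eta/4$, $\sigma=\eta^2/16$, and $d_0=C/\sigma$. The unit eigenvectors for $d$ and, if present, for $-d$ have entries $\pm n^{-1/2}$. Hence, each $W\subseteq V$ satisfies
\[
\|A\one_W\|^2\leq\frac{2d^2|W|^2}{n}+\nu^2d^2|W| .
\]
For $|W|\leq\sigma n$, the number of vertices with at least $\eta d$ neighbors in~$W$ is thus at most $(2\sigma+\nu^2)|W|/\eta^2\leq|W|/4$. That is, $G$ is $(\sigma n,\eta)$-diffuse. Apply the second part of Theorem~\ref{thm:survive} with $t=\exp(c_T\sigma n/2)$.
\end{proof}

\end{document}
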